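\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A sharp gauge for the partial regularity of the viscoelastic Navier-Stokes equations with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the singular set of a suitable weak solution of the viscoelastic Navier-Stokes equations with damping has zero parabolic Hausdorff measure for every gauge $h$ with $\int_0^1 dr/\sqrt{rh(r)}=\infty$, for instance $h(r)=r\log^2(1/r)$. This condition is necessary and sufficient in the class of fields that obey the pressure equation and the local energy inequality. We also prove a Caffarelli-Kohn-Nirenberg criterion at one scale and without pressure, and deduce that the singular set has box dimension at most $25/23$. Both bounds on the singular set improve the known ones for the Navier-Stokes equations as well.
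\end{abstract}

\tableofcontents

\section{Introduction}
The {\it viscoelastic Navier-Stokes equations with damping} are
\begin{equation}\label{system}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p+\nabla\cdot FF^t\\
\partial_tF+(u\cdot\nabla)F=\Delta F+\nabla uF\\
\nabla\cdot u=0,\quad \nabla\cdot F^t=0
\end{cases}.
\end{equation}
The unknowns are a velocity $u\in\R^3$, a pressure $p\in\R$ and a deformation $F\in\R^{3\times3}$, defined on an open set $\cO\subset\R^3\times\R$. The system was proposed in \cite{LLZ} as an approximation of the Oldroyd model. As in \cite{H}, we take the damping parameter to be one. With $U=(u,F)$, smooth decaying solutions obey the energy law
$$
\frac{d}{dt}\int_{\R^3}\frac{|U|^2}{2}dx=-\int_{\R^3}|\nabla U|^2dx.
$$
If $F=0$, then \eqref{system} is the Navier-Stokes system. If $F$ has one nonzero column, it is the system of magnetohydrodynamics (MHD).

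Weak solutions will always be suitable; see Definition \ref{defn}. The {\it singular set} $S$ is the complement of the set of points near which $U$ is H\"older continuous. For $z=(x,t)$ we write
$$
Q_{R,\rho}(z):=B_R(x)\times(t-\rho^2/2,t+\rho^2/2),\qquad Q_r(z):=Q_{r,r}(z).
$$
Hynd \cite[Theorem 1.1]{H} extended the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} to \eqref{system}. He found a universal $\epsilon_0>0$ such that, for every weak solution,
\begin{equation}\label{hynd}
\limsup_{r\to0^+}\frac1r\iint_{Q_r(z)}|\nabla U|^2<\epsilon_0\quad\Longrightarrow\quad z\notin S.
\end{equation}
Consequently $S$ has zero one-dimensional parabolic Hausdorff measure.

Later refinements have mostly concerned the two special cases. For the Navier-Stokes equations, Choe and Lewis \cite{CL} replaced the gauge $r$ by $r\log^a(1/r)$ with a small $a>0$. The best exponent we know of is $a=1$, due to Lei and Ren \cite{LR}, who also note that an iterated logarithm can be added. The box dimension of $S$ was bounded by $7/6$ by Wang and Yang \cite{WY}, and recently by $15/13$ by Lu, Chi and Ren \cite{LCR}. For MHD see \cite{HX,CY}. In the other direction, Scheffer \cite{S} constructed fields that satisfy the pressure equation and the local energy inequality of the Navier-Stokes system and blow up on sets of dimension arbitrarily close to one.

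Our first theorem replaces the limit in \eqref{hynd} by a condition on a single cylinder. The pressure does not appear, and $U$ may be large if the cylinder is wide.

\begin{thm}\label{onescale}
There is a universal $\epsilon>0$ with the following property. If $(u,p,F)$ is a weak solution of \eqref{system}, and if
$$
\frac1\rho\iint_{Q_{R,\rho}(z)}|\nabla U|^2\le\epsilon\qquad\text{and}\qquad\frac{\rho^2}{R^5}\iint_{Q_{R,\rho}(z)}|U|^2\le1
$$
for one pair $0<\rho\le R$ with $Q_{R,\rho}(z)\Subset\cO$, then $z\notin S$.
\end{thm}

\begin{cor}\label{box}
Each compact subset of $S$ can be covered by $O(r^{-25/23})$ cylinders $Q_r(z)$ as $r\to0^+$. In particular, its upper parabolic box dimension is at most $25/23$.
\end{cor}

Our main result concerns Hausdorff measure. By a {\it gauge} we mean a continuous nondecreasing function $h:(0,1]\to(0,\infty)$ such that $h(0^+)=0$ and $h(r)/r$ is nonincreasing. The associated parabolic measure is
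$$
\cP^h(X):=\lim_{\delta\to0^+}\inf\Big\{\sum_ih(r_i):X\subset\bigcup_iQ_{r_i}(z_i),\ r_i\le\delta\Big\}.
$$
The proof uses only incompressibility, the pressure equation and the local energy inequality. We call triples with these properties {\it admissible}. They need not be continuous in time, so for them the role of $S$ is played by
$$
\Sigma:=\Big\{z\in\cO:\liminf_{r\to0^+}\Phi(z,r)>0\Big\},\qquad
\Phi(z,r):=\frac1{r^2}\iint_{Q_r(z)}\big\{|U|^3+|p|^{3/2}\big\}.
$$

\begin{thm}\label{main}
Let $h$ be a gauge with
\begin{equation}\label{dini}
\int_0^1\frac{dr}{\sqrt{r\,h(r)}}=\infty.
\end{equation}
Then $\cP^h(\Sigma)=0$ for every admissible triple, and $\cP^h(S)=0$ for every weak solution of \eqref{system}. In particular, this holds when $h(r)=r\log^2(1/r)$ for small $r$.
\end{thm}

\begin{thm}\label{sharp}
Let $h$ be a gauge for which \eqref{dini} fails. Then there are an admissible triple on $\R^3\times(0,\infty)$, with $U\in L^\infty_tL^2_x$ and $\nabla U\in L^2$, and a compact set $K\subset\Sigma$ such that $\cP^h(K)>0$. Moreover, $U$ is essentially unbounded near every point of $K$.
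\end{thm}

Thus \eqref{dini} is the exact condition for admissible triples, and for them the exponent $2$ cannot be raised. The triples in Theorem \ref{sharp} are not claimed to solve \eqref{system}. We do not know whether true solutions obey a better bound.

Theorems \ref{onescale} and \ref{main} both start by subtracting a radial mollification from $U$. In Theorem \ref{onescale} this removes the harmonic part of the pressure. Wolf \cite{W} and Vasseur and Yang \cite{VY} eliminate the pressure by other local decompositions. Keeping a large mean in the linear part of the equation, as we do, is also the approach of Li and Yu \cite{LY} to the stationary problem in five dimensions. For Theorem \ref{main} we take from \cite{LR} the principle that different scales should be charged to different portions of the dissipation. What we add is that the portion belonging to a scale is often at least the square root of the total belonging to all finer scales, together with a concavity argument that exploits this. For Theorem \ref{sharp} we borrow from Scheffer (see also the account in \cite{O}) the use of axisymmetric fields, instantaneous switching and a Cantor iteration. The new feature there is a mechanism that concentrates energy without any inviscid loss.

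Section \ref{WS} contains the definitions and an energy inequality for the high frequencies. Theorem \ref{onescale} and Corollary \ref{box} are proved in section \ref{OS}, Theorem \ref{main} in section \ref{HM}, and Theorem \ref{sharp} in section \ref{EX}. The only result on \eqref{system} that we quote is \eqref{hynd}.

\section{Weak solutions}\label{WS}
We regard $U=(u,F_1,F_2,F_3)$ as a vector in $\R^{12}$ with four blocks, where $F_j$ are the columns of $F$. Repeated spatial indices are summed, and $\Gamma(x):=1/(4\pi|x|)$.

\medskip\noindent{\bf Symmetric form}. For $V=(v,G_1,G_2,G_3)$ and $W=(w,H_1,H_2,H_3)$, set
$$
M_i(V)W:=\Big(v^iw-\sum_kG_k^iH_k,\ \big(v^iH_j-G^i_jw\big)_{j=1,2,3}\Big).
$$
The matrix $M_i(V)$ is symmetric and linear in $V$, and it acts on the blocks of $W$ through scalar coefficients. If the blocks of $V$ are divergence free, then $\partial_iM_i(V)=0$. The evolution equations in \eqref{system} become
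\begin{equation}\label{sym}
\partial_tU-\Delta U+M_i(U)\partial_iU=-(\nabla p,0).
\end{equation}
The energy flux is
$$
\mathcal J:=\Big(\frac{|U|^2}{2}+p\Big)u-\sum_k(F_k\cdot u)F_k,\qquad\text{that is,}\qquad \mathcal J^i=\tfrac12M_i(U)U\cdot U+pu^i.
$$

\begin{defn}\label{defn}
The triple $(u,p,F)$ is {\it admissible} on $\cO$ provided

\smallskip\noindent$(i)$ $U\in L^\infty_tL^2_x$, $\nabla U\in L^2$ and $p\in L^{3/2}$, locally in $\cO$;

\smallskip\noindent$(ii)$ $\nabla\cdot u=\nabla\cdot F_j=0$ and $-\Delta p=\partial_i\partial_j\Theta_{ij}(U)$, where $\Theta(U):=u\otimes u-FF^t$;

\smallskip\noindent$(iii)$ in the sense of distributions,
\begin{equation}\label{LEI}
(\partial_t-\Delta)\frac{|U|^2}{2}+|\nabla U|^2+\nabla\cdot\mathcal J\le0.
\end{equation}
It is a {\it weak solution} if, in addition, \eqref{sym} holds in the sense of distributions.
\end{defn}

These are the weak solutions of \cite{H}. By interpolation, $(i)$ implies $U\in L^{10/3}_{\rm loc}$.

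\medskip\noindent{\bf Scale invariance}. Both classes are preserved by translations and by the map $(U,p)\mapsto(\lambda U,\lambda^2p)(\lambda x,\lambda^2t)$. Besides $\Phi$, we use the invariant quantities
$$
A(z,r):=\esssup_{|s-t|<r^2/2}\frac1r\int_{B_r(x)}|U(y,s)|^2dy,\qquad B(z,r):=\frac1r\iint_{Q_r(z)}|\nabla U|^2.
$$
We omit $z$ when it is fixed. Testing \eqref{LEI} with a cutoff gives
\begin{equation}\label{AB}
A(r/2)+B(r/2)\le C\big\{\Phi(r)^{2/3}+\Phi(r)\big\}.
\end{equation}

\medskip\noindent{\bf Mollification}. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, and let $\eta_\delta:=\delta^{-3}\eta(\cdot/\delta)$. All convolutions are in space. By the mean value property, $\mathcal K_\delta:=\Gamma-\eta_\delta*\Gamma$ vanishes outside $B_\delta$. Hence we have the local formula
\begin{equation}\label{localp}
p-\eta_\delta*p=\mathcal K_\delta*(-\Delta p),\qquad\text{with}\quad|\nabla\mathcal K_\delta|\le C|x|^{-2}1_{B_\delta}.
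\end{equation}

\begin{lem}\label{highLEI}
Let $(u,p,F)$ be a weak solution. Set $V:=\eta_\delta*U$, $W:=U-V$, $q:=p-\eta_\delta*p$ and
$$
\cR:=M_i(U)\partial_iV-\eta_\delta*(M_i(U)\partial_iU).
$$
Let $w$ be the first block of $W$. Then, where these quantities are defined,
$$
(\partial_t-\Delta)|W|^2+2|\nabla W|^2+\partial_i\big(M_i(U)W\cdot W+2qw^i\big)+2\cR\cdot W\le0.
$$
\end{lem}

\begin{proof}
Consider the symmetric bilinear expression
$$
\mathcal Q(X,Y):=(\partial_t-\Delta)(X\cdot Y)+2\partial_iX\cdot\partial_iY+\partial_i(M_i(U)X\cdot Y).
$$
Inequality \eqref{LEI} says that $\mathcal Q(U,U)\le-2\nabla\cdot(pu)$. With $\bar p:=\eta_\delta*p$, we have
$$
\partial_tV-\Delta V+M_i(U)\partial_iV=\cR-(\nabla\bar p,0).
$$
Locally, $V$ and its spatial derivatives are bounded, and $\partial_tV\in L^{3/2}_tL^\infty_x$. We may therefore multiply \eqref{sym} by $V$, and the last equation by $U$ or $V$. If $v$ is the first block of $V$, this gives
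$$
\mathcal Q(U,V)=\cR\cdot U-\nabla\cdot(pv+\bar pu),\qquad\mathcal Q(V,V)=2\cR\cdot V-2\nabla\cdot(\bar pv).
$$
Now expand $\mathcal Q(W,W)=\mathcal Q(U,U)-2\mathcal Q(U,V)+\mathcal Q(V,V)$.
\end{proof}

\section{A local criterion at one scale}\label{OS}
In this section $(u,p,F)$ is a weak solution, and
$$
\cD(R,\rho):=\frac1\rho\iint_{Q_{R,\rho}}|\nabla U|^2,\qquad\cH(R,\rho):=\frac{\rho^2}{R^5}\iint_{Q_{R,\rho}}|U|^2.
$$
In the following decay lemma, the two radii shrink at different rates.

\begin{lem}\label{decay}
There are universal $\theta,\epsilon\in(0,1)$ such that, if $\rho\le R$, $Q_{R,\rho}\Subset\cO$, $\cD(R,\rho)\le\epsilon$ and $\cH(R,\rho)\le1$, then
$$
\cD(\theta^{2/3}R,\theta\rho)\le\tfrac12\cD(R,\rho)\qquad\text{and}\qquad\cH(\theta^{2/3}R,\theta\rho)\le1.
$$
\end{lem}

\begin{proof}
1. By scaling we may assume $\rho=1\le R$. Let $\theta\le1/64$, $\lambda:=\theta^{2/3}$ and $\cD:=\cD(R,1)$. No constant below depends on $R$, and only those written $C_\theta$ depend on $\theta$. Let $c(t)$ be the mean of $U$ on $B_R$, and put
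$$
\tilde U:=U-c,\qquad N:=M_i(\tilde U)\partial_iU,\qquad g(t):=\|\nabla U(t)\|_{L^2(B_R)}.
$$
By the hypothesis and the Sobolev-Poincar\'e inequality,
\begin{equation}\label{basic}
\int g^2dt=\cD,\qquad\int\frac{|c|^2}{R^2}dt\le C,\qquad\|\tilde U\|_{L^6(B_R)}\le Cg,\qquad\|N\|_{L^{3/2}(B_R)}\le Cg^2.
\end{equation}

Define $V,W,q,\cR$ as in Lemma \ref{highLEI} with $\delta=\theta$. Until step 3, spatial norms are taken on $B_{R/2}$. We have $\|W\|_2\le\theta g$ and $\|W\|_6\le Cg$, so $\|W\|_3\le Cg$. Since $M_i(c)\partial_i$ commutes with convolution,
$$
\cR=M_i(\tilde U)\partial_iV-\eta_\theta*N.
$$
The blocks of $M_i(c)\partial_iU$ are divergence free, so $-\Delta p$ is the divergence of the first block of $N$. Also $\nabla\mathcal K_\theta\in L^{6/5}$ and $\|\nabla V\|_3\le C_\theta g$. Thus \eqref{localp} and the inequalities of Young and H\"older give
\begin{equation}\label{quad}
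\big\||\tilde U||W|\big\|_2+\|q\|_2+\|\cR\|_2+\|\nabla\eta_\theta*N\|_2\le C_\theta g^2.
\end{equation}

2. Choose $\phi\in C_c^\infty(Q_{R/2,1})$ with $0\le\phi\le1$, $\phi=1$ on $Q_{R/4,1/2}$, $|\nabla\phi|\le C/R$ and $|\partial_t\phi|+|\nabla^2\phi|\le C$. Let $y:=\esssup_t\|\phi W\|_2$, which is finite. Testing Lemma \ref{highLEI} with $\phi^2$, we find
\begin{align*}
y^2+\iint\phi^2|\nabla W|^2&\le C\int\|W\|_2^2dt+Cy\int\Big\{\frac{|c|}{R}\|W\|_2+C_\theta g^2\Big\}dt\\
&\le C\theta^2\cD+y\big(C\theta\cD^{1/2}+C_\theta\cD\big).
\end{align*}
Therefore
\begin{equation}\label{West}
\iint_{Q_{R/4,1/2}}|\nabla W|^2\le C\theta^2\cD+C_\theta\cD^2.
\end{equation}

Next let $\Xi:=\nabla\times V$, taken block by block. Then $\|\Xi\|_2\le Cg$ and
$$
\partial_t\Xi-\Delta\Xi+M_i(c)\partial_i\Xi=-\nabla\times(\eta_\theta*N).
$$
Multiply by $\phi^2\Xi$. As $M_i(c)$ is symmetric and independent of $x$, the derivative in the third term can be moved onto $\phi^2$. The computation above, with \eqref{basic} and \eqref{quad}, now gives
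\begin{equation}\label{Xest}
\esssup_t\|\phi\Xi\|_2^2\le C\cD+C_\theta\cD^2.
\end{equation}

3. At each time, $-\Delta V=\nabla\times\Xi$. Let $V'\in H^1_0(B_{R/4})$ solve the same equation. Then $\|\nabla V'\|_{L^2(B_{R/4})}\le C\|\Xi\|_{L^2(B_{R/4})}$, and $V-V'$ is harmonic. Hence
$$
\int_{B_{\lambda R}}|\nabla V|^2\le C\int_{B_{R/4}}|\Xi|^2+C\lambda^3g^2.
$$
Integrate over $|t|<\theta^2/2$, and use \eqref{West}, \eqref{Xest} and $\lambda^3=\theta^2$. The result is
$$
\cD(\lambda R,\theta)\le C\theta\cD+C_\theta\cD^2.
$$
Finally, $\int_{B_{\lambda R}}|U|^2\le C(\lambda R)^3|c|^2+C(\lambda R)^2g^2$ by \eqref{basic}, and so
$$
\cH(\lambda R,\theta)\le C\theta^2\lambda^{-2}+C\theta^2(\lambda R)^{-3}\cD\le C\theta^{2/3}+C\cD.
$$
It remains to choose $\theta$ small, and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onescale}]
By iteration, $\cD(\theta^{2k/3}R,\theta^k\rho)\le2^{-k}\epsilon$ for all $k$. In particular $B(\theta^k\rho)\le2^{-k}\epsilon$. Hence $B(r)\to0$ as $r\to0^+$, and \eqref{hynd} applies.
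\end{proof}

Taking $R=\rho=r/2$ in Theorem \ref{onescale} and using \eqref{AB}, we see that
\begin{equation}\label{SinSigma}
S\subset\Sigma\quad\text{for every weak solution.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{box}]
1. We have $(|U||\nabla U|)^{5/4}\le|U|^{10/3}+|\nabla U|^2$. So $-\Delta p$ is the divergence of a field in $L^{5/4}_{\rm loc}$, and the interior Calder\'on-Zygmund estimate gives $\nabla p\in L^{5/4}_{\rm loc}$. Much as in \cite{WY,LCR}, consider
$$
m:=\iint_{Q_r(z)}\big\{|U|^{10/3}+|\nabla U|^2+|\nabla p|^{5/4}\big\},\qquad r\le1,\quad Q_r(z)\Subset\cO.
$$
Let $\rho:=r^{25/23}$. We claim that $z=(x,t)\notin S$ if $m\le\epsilon'\rho$, where $\epsilon'\in(0,1)$ is a small universal constant.

2. Set $c(s):=(\eta_r*U)(x,s)$ for $|s-t|<r^2/2$. By \eqref{sym} and H\"older's inequality,
\begin{align*}
\sup|c|\le\frac1{r^2}\int|c|+\int|c'|
&\le C\iint_{Q_r(z)}\Big\{\frac{|U|}{r^5}+\frac{|U||\nabla U|+|\nabla p|}{r^3}+\frac{|\nabla U|}{r^4}\Big\}\\
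&\le C\big\{r^{-3/2}m^{3/10}+r^{-2}m^{4/5}+r^{-3/2}m^{1/2}\big\}\\
&\le C(\epsilon')^{3/10}\big\{r^{-27/23}+r^{-26/23}+r^{-22/23}\big\}.
\end{align*}
Clearly $\cD(r,\rho)\le\epsilon'$. Since $\rho^2/r=r^{27/23}$, Poincar\'e's inequality gives
$$
\cH(r,\rho)\le C\frac{\rho^4}{r^2}\sup|c|^2+C\frac{\rho^3}{r^3}\cD(r,\rho)\le C(\epsilon')^{3/5}.
$$
The claim follows from Theorem \ref{onescale}.

3. For small $r$, take a maximal disjoint family of cylinders $Q_r(z_i)$ centered in the given compact subset of $S$. By the claim it has $O(r^{-25/23})$ members. The cylinders $Q_{2r}(z_i)$ cover the set.
\end{proof}

\section{Square root estimates}\label{HM}
In this section $(u,p,F)$ is only assumed to be admissible. Let $r_k:=2^{-k}$ and $W_k:=U-\eta_{r_k}*U$. We measure the dissipation at scale $r_k$ by
$$
\sigma_k(X):=\sum_{j\ge k}2^{-(j-k)/4}\,r_j^{-2}\iint_X|W_j|^2.
$$
We need two estimates on these measures. The first says that they can be summed over the scales.

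\begin{lem}\label{tail}
If $r\ge r_k$ and $Q_{4r}\Subset\cO$, then
$$
\sum_{j\ge k}\sigma_j(Q_r)\le Cr\{A(4r)+B(4r)\}.
$$
\end{lem}

\begin{proof}
The left side is at most $C\sum_{j\ge k}r_j^{-2}\iint_{Q_r}|W_j|^2$. In this sum we may replace $U$ by $\zeta U$, where $\zeta\in C_c^\infty(B_{4r})$ equals one on $B_{2r}$ and $|\nabla\zeta|\le C/r$. Since $\eta$ is radial, $|1-\hat\eta(\xi)|\le C\min\{|\xi|^2,1\}$. Hence $\sum_jr_j^{-2}|1-\hat\eta(r_j\xi)|^2\le C|\xi|^2$. By Plancherel's theorem, the sum is at most $C\iint_{Q_{4r}}|\nabla(\zeta U)|^2$.
\end{proof}

The second refines the familiar bound of the cubic terms by $A^{1/2}B$ (see for instance \cite{LR}). Only the dissipation at the current scale appears.

\begin{lem}\label{iter}
If $r=r_k$, $Q_{4r}\Subset\cO$ and $0<\theta\le1/4$, then
$$
\Phi(\theta r)\le C\theta\,\Phi(2r)+C\theta^{-5}A(2r)^{1/2}\,\frac{\sigma_k(Q_{2r})}{r}.
$$
\end{lem}

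\begin{proof}
1. By scaling we may assume $k=0$. Write $W:=W_0$ and $V:=U-W$. At a fixed time, put $a:=\|U\|_{L^3(B_2)}$ and $b:=\|W\|_{L^3(B_1)}$. Then $b\le2a$ and $\|V\|_{C^2(B_1)}\le Ca$. In particular
$$
\int_{B_\theta}|U|^3\le C\theta^3a^3+Cb^3.
$$
Take $\zeta\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$, and define
$$
p_1:=\Gamma*\partial_i\partial_j\big(\zeta\Theta_{ij}(V)\big),\qquad p_2:=\Gamma*\partial_i\partial_j\big(\zeta(\Theta_{ij}(U)-\Theta_{ij}(V))\big).
$$
Then $\|p_1\|_\infty\le Ca^2$, and $\|p_2\|_{3/2}\le Cab$ by the Calder\'on-Zygmund inequality. As $p-p_1-p_2$ is harmonic in $B_{1/2}$,
$$
\int_{B_\theta}|p|^{3/2}\le C\theta^3\Big(a^3+\int_{B_1}|p|^{3/2}\Big)+C(ab)^{3/2}.
$$
Using $(ab)^{3/2}\le\theta^3a^3+\theta^{-3}b^3$ and integrating in time, we get
\begin{equation}\label{PhiW}
\Phi(\theta)\le C\theta\,\Phi(2)+C\theta^{-5}\iint_{Q_1}|W|^3.
\end{equation}

2. We have
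$$
W=\sum_{j\ge0}(\eta_{r_{j+1}}-\eta_{r_j})*U=\sum_{j\ge0}\big(\eta_{r_{j+1}}*W_j-\eta_{r_j}*W_{j+1}\big).
$$
By the inequalities of Young and Cauchy-Schwarz,
$$
\|W\|^2_{L^4(B_1)}\le C\Big(\sum_{j\ge0}r_j^{-3/4}\|W_j\|_{L^2(B_2)}\Big)^2\le C\sum_{j\ge0}2^{-j/4}r_j^{-2}\|W_j\|_{L^2(B_2)}^2.
$$
Therefore
$$
\iint_{Q_1}|W|^3\le\int_{-1/2}^{1/2}\|W\|_{L^2(B_1)}\|W\|_{L^4(B_1)}^2dt\le CA(2)^{1/2}\sigma_0(Q_2).
$$
Insert this in \eqref{PhiW}.
\end{proof}

Together these lemmas give the square root estimate.

\begin{prop}\label{sqrt}
For each $\lambda>0$ there is $c_\lambda>0$ with the following property. If $\Phi(z,r)\ge\lambda$ for all small $r$, then
\begin{equation}\label{active}
\sigma_k(Q_{2r_k}(z))^2\ge c_\lambda\,r_k\Big\{r_k+\sum_{j\ge k}\sigma_j(Q_{32r_k}(z))\Big\}
\end{equation}
for all $k$ in a set of positive integers of positive lower density.
\end{prop}

\begin{proof}
Let $\Phi_k:=\Phi(256r_k)$, and choose $k_0$ so that $Q_{256r_k}(z)\Subset\cO$ and $\Phi_k\ge\lambda$ for $k\ge k_0$. For such $k$, \eqref{AB} gives $A(128r_k)+B(128r_k)\le C_\lambda\Phi_k$. By Lemma \ref{tail}, the expression in braces in \eqref{active} is at most $C_\lambda r_k\Phi_k$. By Lemma \ref{iter} with $\theta=2^{8-n}$, for a large universal integer $n$,
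$$
\Phi_{k+n}\le\tfrac14\Phi_k+C_\lambda\Phi_k^{1/2}\,\sigma_k(Q_{2r_k})/r_k.
$$
Thus \eqref{active} holds whenever $\Phi_{k+n}\ge\frac12\Phi_k$.

Suppose this last inequality holds for exactly $G$ of the indices $k=k_0+in$, $0\le i<N$. We always have $\Phi_{k+n}\le4^n\Phi_k$. Hence
$$
\lambda\le\Phi_{k_0+Nn}\le4^{nG}2^{-(N-G)}\Phi_{k_0},
$$
and so $(2n+1)G\ge N-\log_2(\Phi_{k_0}/\lambda)$.
\end{proof}

We will use Frostman's lemma for the parabolic metric (see \cite{Ho}): if $K$ is compact and $\cP^h(K)>0$, then $K$ carries a nonzero finite Borel measure $\nu$ with $\nu(Q_r(z))\le h(r)$ for all $z$ and all $r\le1$. We also set
$$
\omega_k:=\sqrt{r_k/h(r_k)}.
$$
This sequence is nonincreasing, and \eqref{dini} is equivalent to $\sum_k\omega_k=\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
1. By \eqref{SinSigma}, it suffices to treat $\Sigma$. Since $\Phi$ is continuous in $z$, the set $\Sigma$ is a countable union of compact sets $K\subset\cO$, on each of which $\Phi(z,r)\ge\lambda$ for all $r\le\lambda$, with some $\lambda=\lambda(K)>0$. Suppose that $\cP^h(K)>0$ for one of them, and let $\nu$ be a Frostman measure on $K$.

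For $k\ge4$, partition $\R^3\times\R$ into the standard half-open dyadic boxes with spatial side $16r_k$ and time length $(16r_k)^2$. We call these the boxes of generation $k$. Translating this grid by the vectors of $\{0,1/3\}^4$ gives sixteen nested grids. The sets $2^{-j}\Z$ and $\frac13+2^{-j}\Z$ are at distance $2^{-j}/3$ for $j\ge0$. Therefore, for each $z$ and $k$, one of the grids has a box $P$ of generation $k$ with
\begin{equation}\label{third}
Q_{2r_k}(z)\subset P\subset Q_{32r_k}(z).
\end{equation}
This is the usual one-third trick.

From now on we consider only boxes that meet $K$ and have generation $k\ge k_0$, where $k_0$ is large. For such a box let
$$
\sigma(P):=\sigma_k(P),\qquad T(P):=\sum_{j\ge k}\sigma_j(P),\qquad\omega(P):=\omega_k.
$$
By Lemma \ref{tail}, $T(P)<\infty$. Call $P$ {\it active} if $\sigma(P)>0$ and $\sigma(P)^2\ge c_\lambda r_kT(P)$.

2. The children $P'$ of a box $P$ satisfy $\sum T(P')\le T(P)-\sigma(P)$. By the Cauchy-Schwarz inequality,
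$$
d(P):=\sqrt{\nu(P)T(P)}-\sum_{P'}\sqrt{\nu(P')T(P')}\ge\sqrt{\nu(P)}\Big(\sqrt{T(P)}-\sqrt{T(P)-\sigma(P)}\Big)\ge0.
$$
We have $\nu(P)\le h(32r_k)\le32h(r_k)$. So if $P$ is active, then
$$
d(P)\ge\frac{\sqrt{\nu(P)}\,\sigma(P)}{2\sqrt{T(P)}}\ge c\sqrt{r_k\nu(P)}\ge c'\omega(P)\nu(P),
$$
where $c,c'>0$ depend only on $\lambda$. In each grid the sum of the $d(P)$ telescopes. Summing over all sixteen grids, we obtain
\begin{equation}\label{finite}
\int_K\ \sum_{P\ni z,\ P\text{ active}}\omega(P)\,d\nu(z)\le C\sum_{P\text{ of generation }k_0}\sqrt{\nu(P)T(P)}<\infty.
\end{equation}

3. Let $z\in K$. By Proposition \ref{sqrt} and \eqref{third}, $z$ lies in active boxes of generations $k_1<k_2<\cdots$, where $k_i\le Li$ for some integer $L=L(z)$. Since $\omega_k$ is nonincreasing,
$$
\sum_i\omega_{k_i}\ge\sum_i\omega_{Li}\ge\frac1L\sum_{k\ge L}\omega_k=\infty.
$$
The integrand in \eqref{finite} is thus infinite on all of $K$. This contradicts $\nu\ne0$.
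\end{proof}

\section{An admissible triple with a large singular set}\label{EX}
We first build an inviscid process that passes all the energy of a ring to one or two rings of half the size. Viscosity is then paid for by a slow decrease of the amplitude.

We use cylindrical coordinates $(\varrho,\vartheta,x_3)$. Axisymmetric functions and sets are identified with functions and sets in the half plane $\Pi:=\{(\varrho,x_3):\varrho>0\}$, but integrals are taken over $\R^3$. A {\it poloidal} field is an axisymmetric divergence free field of the form $v^\varrho e_\varrho+v^3e_3$.

\medskip\noindent{\bf The ansatz}. Let $v$ be a smooth poloidal field with $v=O(|x|^{-4})$, and let $E,m,s$ be smooth axisymmetric functions. Assume that $\kappa:=E-|v|^2$ has compact support in $\Pi$ and that
\begin{equation}\label{constraint}
0\le s\le m\le\kappa.
\end{equation}
Define
$$
g:=\sqrt{\kappa+s/2},\qquad g_1:=\frac{\kappa-m}{g},\qquad g_2:=\frac{\sqrt{2\kappa m-m^2-s^2/4}}{g},
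$$
all three being zero where $\kappa=0$, and put
$$
u:=v+ge_\vartheta,\qquad F_1:=v+g_1e_\vartheta,\qquad F_2:=g_2e_\vartheta,\qquad F_3:=0.
$$
These fields are divergence free. Since $g_1^2+g_2^2=\kappa-s/2$, we have $|U|^2/2=E$ and
$$
\Theta(U)=s\,e_\vartheta\otimes e_\vartheta+(g-g_1)(v\otimes e_\vartheta+e_\vartheta\otimes v).
$$
The double divergence of the last term is axisymmetric and is odd under the reflection $x_2\mapsto-x_2$, so it vanishes. The pressure equation is therefore solved by
\begin{equation}\label{ps}
p=p[s]:=\Gamma*\partial_i\partial_j(s\,e^i_\vartheta e^j_\vartheta),\qquad\text{for which}\quad\Delta p[s]=\nabla\cdot\Big(\frac s\varrho e_\varrho\Big).
\end{equation}
The flux $\mathcal J$ equals $(E-|v|^2-gg_1+p)v=(m+p)v$ plus an axisymmetric multiple of $e_\vartheta$. Hence $\nabla\cdot\mathcal J=v\cdot\nabla(m+p)$.

\begin{defn}
A {\it move} from $E_0$ to $E_1$, with duration $\tau_0$ and constant $C_0$, is a family of data $(v,E,m,s)$ as above, piecewise smooth in $\tau\in[0,\tau_0]$, such that $E$ is continuous in $\tau$, $E(0)=E_0$, $E(\tau_0)=E_1$, and
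\begin{align}
\partial_\tau E+v\cdot\nabla(m+p[s])&=0,\label{inviscid}\\
|\nabla U|^2&\le\Delta E+C_0E\quad\text{a.e.}\label{viscous}
\end{align}
\end{defn}

The data $v,m,s$ may jump at finitely many times, so moves can be concatenated. They can also be reversed, by reversing $\tau$ and changing the sign of $v$; this does not alter $|\nabla U|$, because the gradients of $v$ and of an axisymmetric multiple of $e_\vartheta$ are orthogonal. During a move $\int E$ is constant and $\int|\nabla U|^2\le C_0\int E$.

We will check \eqref{viscous} by the following lemma.

\begin{lem}\label{check}
Suppose that $v,E,m,s$ are bounded by $L$ in $C^2(\R^3)$ and that $\kappa=0$ for $\varrho<1/L$. Suppose also that at each point one of the following holds:

\smallskip\noindent$(a)$ $\kappa\ge1/L$;

\smallskip\noindent$(b)$ near the point, $m=s=0$ and $\kappa=|Y|^2$, where $Y$ is a smooth vector valued function and $Z:=(v,Y)$ satisfies $Z\cdot\Delta Z\ge-L|Z|^2$.

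\smallskip\noindent Then $U$ is Lipschitz in $x$, and \eqref{viscous} holds with $C_0$ depending only on $L$.
\end{lem}

\begin{proof}
The square root of a nonnegative function on $\R^3$ with bounded second derivatives is Lipschitz. Thus in case $(a)$ we have $|\nabla U|^2+|\Delta E|\le C\le CLE$. In case $(b)$ we have $u=F_1=v+|Y|e_\vartheta$, $F_2=0$ and $E=|Z|^2$. Hence
$$
|\nabla U|^2=2\Big(|\nabla v|^2+\big|\nabla|Y|\big|^2+\frac{|Y|^2}{\varrho^2}\Big)\le2|\nabla Z|^2+2L^2E=\Delta E-2Z\cdot\Delta Z+2L^2E.
$$
\end{proof}

Within a region where $E$ is positive, energy can be rearranged exactly, with $s=0$.

\begin{lem}\label{interior}
Let $\Omega\Subset\Pi$ be open and connected, let $c>0$, and let $\beta\in C_c^\infty(\Omega)$ satisfy $\int\beta=0$. There are a poloidal field $v$ and a function $m$, smooth and compactly supported in $\Omega$ and piecewise constant in $\tau$, such that the equation $\partial_\tau E+v\cdot\nabla m=0$ carries any $E_0$ to $E_0+\beta$ in finite time. If $E_0\ge c$ and $E_0+\beta\ge c$ on $\Omega$, then $0\le m\le c/2\le E-|v|^2$ on $\Omega$ at all times.
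\end{lem}

\begin{proof}
A compactly supported function with integral zero on a connected open set is the divergence of a compactly supported field. Applying this to $\varrho\beta$ in the plane, we can write $\beta=\varrho^{-1}\partial_\varrho m_1+\partial_3m_2$ with $m_i\in C_c^\infty(\Omega)$. By cutting off stream functions, choose poloidal fields $v_1,v_2$ with compact support in $\Omega$ that equal $e_\varrho/\varrho$ and $e_3$ near the supports of $m_1$ and $m_2$, respectively. Then $\beta=v_1\cdot\nabla m_1+v_2\cdot\nabla m_2$.

Let $\zeta\in C_c^\infty(\Omega)$ be nonnegative and equal to one near the supports of the $v_i$. Let $\lambda:=N^{-1/3}$ for a large integer $N$. Using
$$
v=\lambda v_i,\qquad m=\lambda\zeta(1-\lambda m_i)
$$
for one unit of time adds $N^{-1}v_i\cdot\nabla m_i$ to $E$ (no sum on $i$). Alternate between $i=1$ and $i=2$, $N$ times each. Throughout, $E$ stays within $O(1/N)$ of the segment from $E_0$ to $E_0+\beta$, while $|v|$ and $m$ are $O(\lambda)$.
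\end{proof}

\medskip\noindent{\bf The rings}. Let $D\subset\Pi$ be the open disc with center $(2,0)$ and radius one, and let $d$ be the distance to its center. Let $\phi$ be the multiple of $\exp(-1/(1-d^2))1_D$ with $\int\phi=1$. For a large number $\ell$, set
$$
\phi_\pm(x):=8\phi\big(2(x\mp\tfrac\ell4e_3)\big),\qquad\text{so that}\quad\int\phi_\pm=1.
$$
The function $\sqrt\phi$ is smooth, and $\Delta\sqrt\phi\ge0$ near $\partial D$. Hence
\begin{equation}\label{profile}
\Delta\sqrt\phi\ge-C\sqrt\phi,
\end{equation}
and the same holds for $\phi_\pm$. For a function $f$ and a finite set $J\subset\Z$, write $f^J:=\sum_{j\in J}f(\cdot-j\ell e_3)$.

\begin{prop}\label{split}
There are $\ell,\tau_0,C_0>0$ such that, for every finite $J\subset\Z$, there are moves with duration $\tau_0$ and constant $C_0$ from $\phi^J$ to $\phi_+^J$, and from $\phi^J$ to $\frac12(\phi_++\phi_-)^J$.
\end{prop}

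\begin{proof}
The idea is to join two rings temporarily by a potential flow, which the pressure can create and remove in finite time.

1. {\it Reduction.} Let $(\phi_0,\phi_1)$ be one of the pairs $(\frac12\phi,\frac12\phi_\pm)$, in either order, and let $D_i:=\{\phi_i>0\}$. It suffices to find an integer $n$ and moves
$$
E_*+\phi_0^J\ \longrightarrow\ E_*+\phi_1^J,
$$
with uniformly bounded duration and constant, whenever $J$ lies in one residue class modulo $n$. Here $E_*$ is any finite sum of translates of $\frac12\phi$ and $\frac12\phi_\pm$ by vectors in $\ell\Z e_3$, each used at most twice. Indeed, we can then treat the two halves of $\phi$ and the $n$ classes one after another. The duration can be increased to a common value by waiting with $v=m=s=0$.

Fix $b_i\in C_c^\infty(D_i)$ with $0\le b_i\le\frac23\phi_i$ and $\int b_i=1/4$. We will construct a move
\begin{equation}\label{half}
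E_*+\phi_0^J\ \longrightarrow\ E_*+(\phi_0-b_0+\phi_1-b_1)^J.
\end{equation}
The right side is symmetric in the two indices. Exchanging them and reversing the resulting move then completes the proof.

2. {\it The connecting flow.} Take a nonzero $s_0\in C_c^\infty(D_0)$ with $s_0\ge0$, and define
$$
p_0:=p[s_0],\qquad w_0:=\nabla p_0-\frac{s_0}{\varrho}e_\varrho,\qquad\Psi_0(\varrho,x_3):=\int_0^\varrho w_0^3(\varrho',x_3)\varrho'd\varrho'.
$$
By \eqref{ps}, $w_0$ is poloidal. It is harmonic off $\supp s_0$, and it is $O(|x|^{-4})$ together with its derivatives. We have $\partial_\varrho\Psi_0=\varrho w_0^3$ and $\partial_3\Psi_0=-\varrho w_0^\varrho$. It follows that $w_0\cdot\nabla\Psi_0=0$ and, by integration in $x_3$, that $|\Psi_0|\le C\varrho(1+|x|)^{-3}$. So the nonzero level sets of $\Psi_0$ are compact in $\Pi$.

For every horizontal unit vector $e$ and every $y\ne0$,
$$
e^ie^j\partial_i\partial_j\partial_3\Gamma(ye_3)=\frac{3\operatorname{sgn}y}{4\pi y^4}.
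$$
The two rings have bounded size, and their heights differ by $\ell/4$. So if $\ell$ is fixed large enough, $w_0^3=\partial_3p_0$ has a strict constant sign at all points with $\varrho\le3$ and with height in the range of $\overline{D_1}$. Hence $w_0\ne0$ and $\Psi_0\ne0$ on $\overline{D_1}$.

By Sard's theorem, $\Psi_0$ takes a nonzero regular value at some point of $D_1$. The component $\gamma$ of that level set through this point is a closed orbit of $w_0$. It must meet $D_0$, since otherwise $p_0$ would increase strictly along it. We can therefore choose $\delta>0$ and a connected open set $\Omega\Subset\Pi$ containing $\overline{D_1}\cup\gamma$, with
$$
\Omega\cap D_0\ne\emptyset,\qquad|\Psi_0|\ge4\delta\quad\text{and}\quad|w_0|\ge4\delta\quad\text{on }\Omega.
$$

Now let $w:=w_0^J$, $\Psi:=\Psi_0^J$ and
$$
f:=w\cdot\nabla(s_0^J+p_0^J)-|w|^2=w\cdot\Big(\nabla s_0^J+\frac{s_0^J}{\varrho}e_\varrho\Big).
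$$
For each $i\ge0$, the function $(1+\varrho)|\nabla^iw|$ is bounded uniformly in $J$; in particular $|\Psi|\le C\varrho^2$. After multiplying $s_0$ and $\delta$ by a small constant, we have for all $J$
\begin{equation}\label{small}
2s_0^J+|f|\le\tfrac16\phi_0^J.
\end{equation}
Finally, take $n$ so large that the sets $\Omega_j:=\Omega+j\ell e_3$, $j\in J$, are disjoint and that $|\Psi|\ge2\delta$ and $|w|\ge2\delta$ on each of them. This is possible because the decay of $w_0$ and $\Psi_0$ is summable along the axis.

3. {\it The four stages.} Choose $b\in C_c^\infty(\Omega\cap D_0)$ with $b\ge0$ and $\int b=1/4$. Let $D'\Subset D_0$ be an open disc containing the supports of $b$, $b_0$ and $s_0$.

\smallskip\noindent(I) Apply Lemma \ref{interior} with $\beta=b-b_0$, simultaneously in the translates of $D'$. This leads to $E':=E_*+(\phi_0-b_0+b)^J$.

\smallskip\noindent(II) For $0\le\tau\le1$, take
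$$
v=-\tau w,\qquad m=s=2s_0^J,\qquad E=E'+\tau^2(|w|^2+f).
$$
Equation \eqref{inviscid} holds by the definition of $f$. Since $\kappa=E'+\tau^2f$ and $E'\ge\frac13\phi_0^J$, condition \eqref{constraint} follows from \eqref{small}.

\smallskip\noindent(III) Let $\alpha:\R\to[0,\pi/2]$ be smooth, equal to $0$ on $[-\delta,\delta]$ and to $\pi/2$ outside $(-2\delta,2\delta)$. Keeping $E$ fixed, switch to $m=s=0$ and to the poloidal field $v=\cos\alpha(\Psi)\,w$. Then
$$
\kappa=E'+f+\sin^2\alpha(\Psi)\,|w|^2,
$$
and $v=0$ on each $\Omega_j$. In these sets apply Lemma \ref{interior}, with the translates of $\beta=\phi_1-b_1-b$ and with $c=4\delta^2$. This is allowed because $\int\beta=0$, and because the initial and final densities are at least $|w|^2$ by \eqref{small}. Nothing changes outside the $\Omega_j$. We arrive at $E''+|w|^2+f$, where $E''$ is the right side of \eqref{half}.

\smallskip\noindent(IV) Run stage (II) in reverse, with $E''$ in place of $E'$. This ends at $E''$.

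\smallskip
4. {\it The viscous condition.} In all stages the data are bounded in $C^2$, and $\kappa$ vanishes in a neighborhood of the axis, uniformly in $J$ and $E_*$. Alternative $(a)$ of Lemma \ref{check} holds on the translates by $j\ell e_3$, $j\in J$, of the following compact sets: $\overline{D'}$ in stages (I) and (II), $\overline{D'}\cup\overline\Omega$ in stage (III), and $\overline{D'}\cup\supp b_1$ in stage (IV).

Elsewhere $m=s=f=0$ and $\Delta w=0$. There we take as components of $Y$ the square roots of the translates of $\frac12\phi$ and $\frac12\phi_\pm$ that are present, together with $\sin\alpha(\Psi)\,w$ in stage (III). The square roots satisfy \eqref{profile}. In stages (I), (II) and (IV), $v$ is harmonic. In stage (III), the remaining components $Z':=(\cos\alpha(\Psi)\,w,\ \sin\alpha(\Psi)\,w)$ satisfy
$$
Z'\cdot\Delta Z'=-|\nabla(\alpha(\Psi))|^2|w|^2\ge-C|Z'|^2,
$$
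because $|\nabla\Psi|=\varrho|w|$ is bounded. So alternative $(b)$ holds, and \eqref{viscous} follows with a uniform constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
1. By assumption $\sum_k\omega_k<\infty$. Since $h$ is a gauge, $1\le\omega_k^2/\omega_{k+1}^2\le2$. Set
$$
n_k:=2^{-\lfloor\log_2(\omega_0^2/\omega_k^2)\rfloor}.
$$
Then $n_0=1$, $n_{k+1}/n_k\in\{1,\frac12\}$, $\sum_k\sqrt{n_k}<\infty$ and $r_k/n_k\le\omega_0^2h(r_k)$.

Start from the segment $[0,\ell]$ of the $x_3$-axis. At step $k$, bisect each of the closed segments present. Keep both halves if $n_{k+1}=n_k$, and only the upper half otherwise. Generation $k$ then consists of $n_k/r_k$ segments $[j\ell r_k,(j+1)\ell r_k]$, $j\in J_k$. Let $K'$ be the limit set. Its natural probability measure assigns mass $r_k/n_k$ to the descendants of each segment of generation $k$. It therefore gives mass at most $Ch(r)$ to each ball of radius $r$. Hence $\cP^h(K'\times\{t\})>0$ for every $t$.

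2. Let $\Lambda:=C_0\tau_0/2$, and define amplitudes $a_k$ by
$$
\sqrt{n_k}\,a_k=1+\Lambda\sum_{j\ge k}\sqrt{n_j}.
$$
Then $\sqrt{n_{k+1}}\,a_{k+1}=\sqrt{n_k}\,(a_k-\Lambda)$ and $a_k-\Lambda\ge1$. Let $(U_k,p_k)$, with energy density $E_k$, be the move of Proposition \ref{split} for $J_k$. It is chosen to end at $\frac12(\phi_++\phi_-)^{J_k}$ if $n_{k+1}=n_k$, and at $\phi_+^{J_k}$ otherwise. Put $t_0:=0$ and, for $0\le\tau\le\tau_0$,
$$
a(\tau):=a_k-\frac{C_0\tau}{2},\qquad t=t_k+r_k^2\int_0^\tau\frac{d\tau'}{a(\tau')}.
$$
Let $t_{k+1}$ be the value of $t$ at $\tau=\tau_0$. For $t_k\le t<t_{k+1}$, define
$$
U(x,t):=\frac{a}{r_k}U_k\Big(\frac x{r_k}-\frac\ell2e_3,\tau\Big),\qquad p(x,t):=\frac{a^2}{r_k^2}p_k\Big(\frac x{r_k}-\frac\ell2e_3,\tau\Big).
$$
Condition $(ii)$ of Definition \ref{defn} holds. By \eqref{inviscid} and \eqref{viscous},
$$
(\partial_t-\Delta)\frac{|U|^2}2+|\nabla U|^2+\nabla\cdot\mathcal J=\frac{a^2}{r_k^4}\big\{-C_0E_k-\Delta E_k+|\nabla U_k|^2\big\}\le0.
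$$
We have $a_{k+1}=a_k-\Lambda$ when both halves are kept, and $a_{k+1}=\sqrt2(a_k-\Lambda)$ otherwise. In both cases, the definition of $\phi_\pm$ shows that $|U|^2$ is continuous at $t_{k+1}$. Thus \eqref{LEI} holds across all switching times.

3. Since $a\ge1$, the times $t_k$ increase to a finite limit $t_*$, and $t_*-t_k\le2\tau_0r_k^2$. On $[t_k,t_{k+1})$ we have
$$
\int_{\R^3}\frac{|U|^2}{2}=a^2n_k\le a_0^2,\qquad\int_{t_k}^{t_{k+1}}\!\!\int_{\R^3}|\nabla U|^2\le C_0\tau_0a_kn_k\le C_0\tau_0a_0\sqrt{n_k}.
$$
So $U\in L^\infty_tL^2_x$ and $\nabla U\in L^2$ on $\R^3\times(0,t_*)$. It follows that $U\in L^3$ there, and that $p\in L^{3/2}$ by the Calder\'on-Zygmund inequality. Extend $U$ and $p$ by zero for $t\ge t_*$. This preserves \eqref{LEI}, as one sees by multiplying the test function by cutoffs that decrease to zero just before $t_*$. The triple is therefore admissible.

4. Let $K:=K'\times\{t_*\}$ and $z=(x,t_*)\in K$. At time $t_k$ there is a ring within distance $Cr_k$ of $x$ with energy $a_k^2r_k\ge r_k$. As $|U|^2$ is continuous for $t<t_*$, there is $c>0$ such that $A(z,r)\ge c$ for all small $r$. Hence $U$ is essentially unbounded near $z$, and $z\in\Sigma$ by \eqref{AB}. By step 1, $\cP^h(K)>0$.
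\end{proof}

\begin{rem}
Theorem \ref{onescale}, Corollary \ref{box} and Theorem \ref{main} apply to suitable weak solutions of the Navier-Stokes and MHD equations, since these are weak solutions of \eqref{system}. The construction above uses two columns of $F$. We have not shown that \eqref{dini} remains necessary for admissible triples with $F=0$.
\end{rem}

\end{document}
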